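\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Riccati systems for the whole extended Volterra lattice hierarchy, and boundary data of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
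\maketitle

\begin{abstract}
We show that every equation of the Volterra lattice hierarchy and of its non-isospectral extension, on the right half lattice with arbitrary boundary data, is equivalent via Hankel determinants to an explicit Riccati system. For every member of both sequences of flows, we then determine exactly which boundary data yield a regular positive solution. No growth condition is imposed. For the two lowest flows, the criteria are nonlinear versions of theorems of Bernstein and Loewner.
\end{abstract}

\section{Introduction}
The Volterra lattice equation
\begin{equation}
 \dot u_n = u_n (u_{n+1}-u_{n-1}) =: V^{(1)} \label{V1}
\end{equation}
generates commuting flows $V^{(k)}=\mathcal{R}^{k-1}V^{(1)}$ by means of a recursion operator $\mathcal R$. The same operator produces a second sequence $\cV^{(k)}=\mathcal R^k u_n$, which begins with
\begin{equation}
 \dot u_n = u_n \big( (n+1)u_{n+1}+u_n-(n-2)u_{n-1} \big) . \label{naV1}
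\end{equation}
These flows have Lax pairs with a time-dependent spectral parameter \cite{BS94,MF99}. The two sequences form the \emph{extended Volterra lattice hierarchy}.

On the sites $n\geq1$, solutions can be written in terms of the Hankel determinants $H^m_n=\det(c_{i+j+m})_{i,j=0}^{n-1}$, with $H^m_0=1$, as
\begin{equation}
 u_{2n-1}=\frac{H^0_{n-1}H^1_n}{H^0_nH^1_{n-1}} , \qquad
 u_{2n}=\frac{H^0_{n+1}H^1_{n-1}}{H^0_nH^1_n} . \label{uH}
\end{equation}
If $u_0=0$, the functions $c_j$ obey linear equations \cite{BS94}. A non-zero boundary function leads to a Riccati system. This was found in \cite{KMNOY01} for the Toda lattice and in \cite{PSZ07} for (\ref{V1}). Chen, Hu and M\"uller-Hoissen \cite{CHM18} obtained such systems for $V^{(1)},V^{(2)},\cV^{(1)}$ and $\cV^{(2)}$ from determinant identities. They left two problems open.
\begin{enumerate}
\item Find the Riccati systems of all higher flows. For $V^{(3)}$ they proposed a formula on the basis of computer algebra.
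\item Decide which boundary data give regular solutions. The determinants in (\ref{uH}) involve derivatives of the data of arbitrarily high order, and none of them may vanish at any time.
\end{enumerate}
Later work with determinant techniques treats a generalized non-isospectral Volterra equation \cite{CH23} and the hungry Lotka--Volterra lattice with non-zero boundary \cite{CY23}, also see \cite{YCH24}. Regularity of a special family of solutions is discussed in \cite{AS19}. The \emph{initial} data for which the two-sided Toda lattice has a global solution were recently characterized by Zhang \cite{Zhang26}. We are not aware of a corresponding result for the boundary data in the second problem.

In this work we solve the first problem for all flows and their finite time-dependent linear combinations (Theorem~\ref{thm:ric}). We solve the second for every $V^{(k)}$ and every $\cV^{(k)}$, in the class of positive solutions, which is the setting in which \cite{CHM18} discusses it (Theorems~\ref{thm:A} and \ref{thm:B}). The criteria are necessary and sufficient. They hold on any open time interval, for boundary functions $u_0,u_{-1},\ldots$ of either sign, and without a bound on $u_n$ as $n\to\infty$.

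Several ideas come from earlier work. The passage from a zero curvature representation to a Riccati equation for a Weyl function is standard for isospectral flows \cite{Teschl00,Sakh15}, and zero curvature representations of the extended hierarchy are given in \cite{MF99}. The condition in Theorem~\ref{thm:A} is a ``global relation'' in the sense of \cite{Fokas02,BK03}, also see \cite{Sakh15}. The function in Corollary~\ref{cor:A} is an analogue of Simon's $A$-amplitude \cite{Simon99}. A related convolution equation, and the necessity of exponential moments, appear in \cite{Zhang26}. Most of our effort goes into showing that positivity alone forces the global relation, and that this relation in turn propagates positivity from one instant to the whole interval.

Section~\ref{sec:flows} puts the flows into a convenient form. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} describes what remains open, and Appendix~\ref{app:amp} derives the explicit criterion for (\ref{V1}).

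\section{The extended Volterra lattice hierarchy in polynomial form}
\label{sec:flows}
The recursion operator (see \cite{MF99,CHM18}) maps $u_n(y_{n+1}-y_n)$ to $u_n(\Lambda y)_n$, where
\[
 (\Lambda y)_n = u_{n+1}y_{n+2}+u_n(y_{n+1}-y_n)-u_{n-1}y_{n-1} .
\]
Each application therefore involves a summation constant. We fix an order $k\geq1$ and smooth real functions $\alpha_1,\ldots,\alpha_k,\beta_0,\ldots,\beta_k$ on an interval $I=(t_-,t_+)$, which may be infinite. Starting from $y_{n,k}=0$, we define
\begin{equation}
 y_{1,i-1}=\alpha_i , \qquad y_{n+1,i-1}-y_{n,i-1}=\beta_i+(\Lambda y_{\cdot,i})_n , \qquad i=k,\ldots,1 . \label{yrec}
\end{equation}
The general flow of order $k$ on the right half lattice is
\begin{equation}
 \dot u_n=u_nK_n , \qquad K_n=\beta_0+(\Lambda y_{\cdot,0})_n , \qquad n=1,2,\ldots . \label{flow}
\end{equation}
Its right hand side is $\beta_0u_n+\mathcal R(\beta_1u_n+\mathcal R(\beta_2u_n+\cdots))$, with summation constants $\alpha_i$. In terms of the polynomials
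\[
 Y_n(z)=\sum_{i=0}^{k-1}y_{n,i}z^i , \qquad \beta(z)=\sum_{i=0}^k\beta_iz^i ,
\]
the recursion and the definition of $K_n$ combine to
\begin{equation}
 K_n=\beta-z(Y_{n+1}-Y_n)+(\Lambda Y)_n . \label{KY}
\end{equation}

Put $d=k-1-i$. By induction on $d$, apart from the $\alpha$'s and $\beta$'s, the function $y_{n,i}$ only involves the $u_l$ with $\min(n,1)-d\leq l\leq\max(n,1)+d-1$. Hence (\ref{flow}) contains no $u_l$ with $l<1-k$, and $Y_0,Y_1,Y_2$ are determined by the \emph{boundary data}
\[
 u_{1-k}(t),\ldots,u_k(t) .
\]
We allow the $\alpha_i$ to depend on $u_{1-k},\ldots,u_{k-1}$ as well as on $t$. This makes no difference in the proofs, where the boundary data are given functions of $t$.

The customary flows are obtained as follows. We have $V^{(j)}=u_n(y^{(j)}_{n+1}-y^{(j)}_n)$, with a homogeneous polynomial $y_n^{(j)}$ in $u_{n-j},\ldots,u_{n+j-1}$. For instance,
\[
 y^{(1)}_n=u_{n-1}+u_n , \qquad y^{(2)}_n=g_{n-1}+g_n , \qquad g_n:=u_n(u_{n-1}+u_n+u_{n+1}) .
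\]
With $y^{(0)}_n=1$, the flow $V^{(k)}$ corresponds to $\beta=0$ and $\alpha_i=y_1^{(k-i)}$. The flow $\cV^{(k)}$ corresponds to $\beta=z^k$ and $\alpha_k=0$, and the other $\alpha_i$ express the freedom in its definition. The version of $\cV^{(2)}$ chosen in \cite{CHM18} has $\alpha_1=u_1-u_0$. Since (\ref{yrec}) is linear, (\ref{flow}) includes all finite linear combinations of these flows.

For the regularity problem we consider flows of two types:
\begin{align*}
 \text{type A:}&\quad \beta=0,\ \ \alpha_k=1 && \text{(this includes $V^{(k)}$),}\\
 \text{type B:}&\quad \beta=z^k,\ \ \alpha_k=0 && \text{(this is $\cV^{(k)}$).}
\end{align*}
In both cases $\alpha_1,\ldots,\alpha_{k-1}$ are arbitrary.

\section{Main results}
\label{sec:main}
All results are expressed in terms of the quadratic polynomial
\begin{equation}
 Q(f)=-zY_1+Bf-u_0Y_0f^2 , \qquad B=zY_1+u_0Y_0-u_1Y_2=:\sum_{i=0}^kb_iz^i . \label{Q}
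\end{equation}

\begin{theorem}\label{thm:ric}
Let $u_{1-k},\ldots,u_0$ and $c_0,c_1,\ldots$ be smooth functions on $I$ such that no $H^0_n$ or $H^1_n$ has a zero. Then (\ref{uH}) solves (\ref{flow}) if and only if there is a function $\omega(t)$ such that, for $j=0,1,\ldots$,
\begin{equation}
 \dot c_j=(\omega+j\beta_0)\,c_j+\sum_{i=1}^k\big(b_i+(j+i)\beta_i\big)c_{j+i}
 -\frac{u_0}{c_0}\sum_{i=0}^{k-1}y_{0,i}\sum_{l=0}^{j+i}c_l\,c_{j+i-l} . \label{ric}
\end{equation}
For any prescribed smooth $\omega$, every smooth solution of (\ref{flow}) in which no $u_n$, $n\geq1$, has a zero is obtained in this way.
\end{theorem}

\begin{remark}
The coefficients of (\ref{ric}) only involve $u_{1-k},\ldots,u_{k-1}$, and $u_1,\ldots,u_{k-1}$ are rational functions of $c_0,\ldots,c_{k-1}$. The system is therefore closed. With $e=u_{-1}+u_0$, the recursion (\ref{yrec}) gives the following values.
\[
\begin{array}{c|c|c|c}
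 \text{flow} & Y_0 & (b_1,\ldots,b_k) & \text{choice of }\omega \\ \hline
 V^{(1)} & 1 & (1) & 0\\
 \cV^{(1)} & -1 & (0) & 0\\
 V^{(2)} & z+e & (2u_0,1) & u_0e\\
 \cV^{(2)} & -z-2e & (-2u_0,0) & -2u_0e\\
 V^{(3)} & z^2+ez+g_{-1}+g_0 & (2g_0,2u_0,1) & u_0(g_{-1}+g_0)
\end{array}
\]
The first four rows yield the four theorems of \cite{CHM18}. In the last row we use $c_1=u_1c_0$ to cancel the outer terms of the convolutions. This leaves $\dot c_0=c_3+u_0u_1c_1$ and, for $j\geq1$,
\[
 \dot c_j=c_{j+3}-\frac{u_0}{c_0}\Big(\sum_{l=2}^jc_lc_{j+2-l}+e\sum_{l=1}^jc_lc_{j+1-l}+(g_{-1}+g_0)\sum_{l=0}^{j-1}c_lc_{j-l}\Big) ,
\]
which is the system conjectured in Section~5 of \cite{CHM18}. \hfill$\Box$
\end{remark}

\subsection{Boundary data in terms of a Stieltjes function}
From now on, boundary data are smooth real functions on $I$ with $u_1,\ldots,u_k>0$. We call them \emph{admissible} if they extend to a smooth solution of (\ref{flow}) on $I$ with $u_n>0$ for all $n\geq1$. Let $\cS$ be the set of functions
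\begin{equation}
 F(z)=\int_{[0,\infty)}\frac{z\,\rmd\mu(\xi)}{z-\xi} , \label{S}
\end{equation}
where $\mu$ is a probability measure. Such a function is non-rational precisely if $\mu$ has infinite support.

A solution of a Riccati equation is always understood as the quotient of the components of a solution of the associated linear $2\times2$ system. It takes values in $\bbP^1=\bbC\cup\{\infty\}$ and exists wherever the coefficients are defined. We fix an arbitrary $t_0\in I$.

For a flow of type A and $s\in I$, let $a_s(z)$ be the value at $t=t_0$ of the solution of
\begin{equation}
 \dot f=Q(f) \label{ricA}
\end{equation}
that equals $1$ at $t=s$. This meromorphic function of $z$ is computed from the boundary data alone.

\begin{theorem}\label{thm:A}
Boundary data for a flow of type A are admissible if and only if there is a non-rational $F\in\cS$ such that
\begin{equation}
 \limsup_{r\to\infty}\,r^{-k}\log\big|F(re^{i\theta})-a_s(re^{i\theta})\big|\leq-(s-t_0)\cos k\theta \label{match}
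\end{equation}
for all $s\in I$ and $\theta\in(0,\pi)$ with $(s-t_0)\cos k\theta>0$. In this case $F$ is unique, and its measure has the moments $c_j(t_0)/c_0(t_0)$.
\end{theorem}

For $k=1$ the spectral parameter can be eliminated. Let
\[
 \chi(t)=\int_{t_0}^t(u_0+u_1)\,\rmd\tau , \qquad \varphi=u_1e^{\chi} , \qquad \psi=u_0e^{-\chi} ,
\]
and let $\cA(t,s)$ be the solution, obtained by iteration, of
\begin{equation}
 \cA(t,s)=\varphi(s)+\int_t^s\psi(\tau)\int_\tau^s\cA(\tau,\sigma)\,\cA(\tau,s+\tau-\sigma)\,\rmd\sigma\,\rmd\tau . \label{Aeq}
\end{equation}
The resulting series converges for all $t,s\in I$, see Appendix~\ref{app:amp}.

\begin{corollary}\label{cor:A}
Boundary data $u_0,u_1$ for (\ref{V1}) are admissible if and only if
\[
 \cA(t_0,s)=\int\xi\,e^{(s-t_0)\xi}\,\rmd\mu(\xi) \qquad\text{for all } s\in I ,
\]
with a probability measure $\mu$ on $[0,\infty)$ of infinite support.
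\end{corollary}

For a flow of type B we put $x=1/z$. Since $Q$ now has degree at most $k-1$ in $z$, the expression $\tilde Q(x,t,f)=x^{k-1}Q(f)$ is a polynomial in $x$. For every $x\in\bbC$ with $s:=t_0+x^k/k\in I$, let $a(x)$ be the value at $\zeta=x$ of the solution of
\begin{equation}
 \frac{\rmd f}{\rmd\zeta}=-\tilde Q\big(\zeta,\,s-\zeta^k/k,\,f\big) , \qquad f|_{\zeta=0}=1 , \label{ricB}
\end{equation}
on the segment from $0$ to $x$. Thus $a$ is defined on a star with $2k$ arms. Let $x_+=(k(t_+-t_0))^{1/k}\leq\infty$ be the length of the positive arm.

\begin{theorem}\label{thm:B}
Boundary data for a flow of type B are admissible if and only if there is a non-rational $F\in\cS$ such that $F(1/x)$ extends meromorphically to $\bbC\setminus[x_+,\infty)$ and coincides with $a(x)$ on the star. In this case $F$ is unique, and its measure has the moments $c_j(t_0)/c_0(t_0)$.
\end{theorem}

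\begin{corollary}\label{cor:B}
For (\ref{naV1}), the function to be tested in Theorem~\ref{thm:B} is given by quadratures,
\[
 a(x)=\Big(1-\int_{t_0}^{t_0+x}u_1\,e^{-\chi}\,\rmd t\Big)^{-1} , \qquad t_0+x\in I .
\]
\end{corollary}

\begin{remark}
If $u_0=0$, the two corollaries require
\[
 e^{\chi(s)}=\int e^{(s-t_0)\xi}\,\rmd\mu(\xi) , \qquad\text{respectively}\qquad e^{\chi(s)}=\int\frac{\rmd\mu(\xi)}{1-(s-t_0)\xi} .
\]
These are the classical representations, of Bernstein and of Loewner type, of a function whose derivatives, respectively Taylor coefficients, have positive Hankel determinants everywhere \cite{Widder41,Don74}. They also show that positivity at $t_0$ alone is not enough. Indeed, changing $u_1$ away from $t_0$ preserves all $u_n(t_0)$, but destroys the analyticity of $\chi$. \hfill$\Box$
\end{remark}

\begin{remark}
Theorem~\ref{thm:B} bounds the lifespan of a positive solution of $\cV^{(k)}$ independently of the boundary functions. The support of $\mu$ has to be bounded, and if it has an accumulation point $\xi_*>0$, then $t_+-t_0\leq1/(k\xi_*^k)$. \hfill$\Box$
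\end{remark}

\section{Proofs of the theorems}
\label{sec:proofs}
Throughout, $J$ denotes a compact subinterval of $I$, and $\bbC_+$ is the open upper half-plane. Constants $C$ may depend on $J$ and change from line to line.

\subsection{Some notation and a continued fraction identity}
A sequence $u_1,u_2,\ldots$ determines formal series $f_n=1+O(z^{-1})$ through
\[
 f_n=\frac{1}{1-u_nf_{n+1}/z} , \qquad n=1,2,\ldots .
\]
The coefficient of $z^{-j}$ in $f_1$ is $u_1\cdots u_j$ plus a polynomial in $u_1,\ldots,u_{j-1}$. We use two classical facts \cite{Wall48,Akh65}. First, the relation
\[
 c_0f_1=\sum_{j\geq0}c_jz^{-j}
\]
is a bijection between sequences of non-zero $u_n$ and sequences $c_j$, up to a common factor, for which all $H^0_n,H^1_n$ are non-zero. Its inverse is (\ref{uH}). Second, all $u_n$ are positive if and only if the $c_j/c_0$ are the moments of a measure on $[0,\infty)$ with infinite support.

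Let $\cD=\pa_t+z\beta(z)\pa_z$ and
\[
 Q_n(f)=zY_n(f-1)-u_{n-1}Y_{n-1}f(f-1)-u_nY_{n+1}f ,
\]
so that $Q_1=Q$. The next identity replaces all determinant computations.

\begin{lemma}\label{lem:id}
For arbitrary smooth functions $u_n$, $n\geq 1-k$, we have
\begin{equation}
 \cD f_1-Q(f_1)=\sum_{n=1}^\infty(\dot u_n-u_nK_n)\,u_1\cdots u_{n-1}\,(f_1\cdots f_n)^2f_{n+1}\,z^{-n} . \label{id}
\end{equation}
\end{lemma}
\begin{proof}
Let $E_n=\cD f_n-Q_n(f_n)$ and $w=1-1/f_n=u_nf_{n+1}/z$. Then
\begin{align*}
 f_n^{-2}Q_n(f_n)&=zY_nw(1-w)-u_{n-1}Y_{n-1}w-u_nY_{n+1}(1-w) ,\\
 z^{-1}u_nQ_{n+1}(f_{n+1})&=(Y_{n+1}-Y_nw)(zw-u_n)-u_{n+1}Y_{n+2}w .
\end{align*}
By (\ref{KY}), the first line minus the second is $(K_n-\beta)w$. Moreover,
\[
 f_n^{-2}\cD f_n=\cD w=z^{-1}\dot u_nf_{n+1}-\beta w+z^{-1}u_n\cD f_{n+1} .
\]
Hence
\[
 E_n=z^{-1}f_n^2\big((\dot u_n-u_nK_n)f_{n+1}+u_nE_{n+1}\big) .
\]
Since $E_n=O(z^k)$ for every $n$, iteration gives (\ref{id}).
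\end{proof}

\subsection{Proof of Theorem~\ref{thm:ric}}
By (\ref{id}), the series $E_1=\cD f_1-Q(f_1)$ only contains negative powers of $z$. It vanishes if and only if (\ref{flow}) holds, as one sees from the first non-zero term of the sum. For $c=c_0f_1=\sum c_jz^{-j}$ we have
\[
 \cD c=-c_0zY_1+\Big(B+\frac{\dot c_0}{c_0}\Big)c-\frac{u_0}{c_0}Y_0c^2+c_0E_1 .
\]
Apart from the contribution of $E_1$, the coefficient of $z^{-j}$, $j\geq0$, is (\ref{ric}) with $\omega=b_0+\dot c_0/c_0$. Since $E_1$ has no constant term, equation (\ref{ric}) for $j=0$ just says that $\omega$ has this value. The equations with $j\geq1$ are then equivalent to $E_1=0$. Given a solution and a function $\omega$, we solve $\dot c_0=(\omega-b_0)c_0$ with $c_0\neq0$ and put $c=c_0f_1$. \qed

\subsection{Moments determined by the boundary data}
In this subsection the flow is of type A or B.

\begin{lemma}\label{lem:formal}
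For any boundary data there is a unique formal series $\hat f=\sum_{j\geq0}m_j(t)z^{-j}$ with $m_0=1$ and $\cD\hat f=Q(\hat f)$. Its coefficients are smooth and real, and $m_1=u_1$. The data are admissible if and only if, for every $t\in I$, the $m_j(t)$ are the moments of a measure $\mu_t$ on $[0,\infty)$ with infinite support. Then $m_j=c_j/c_0$.
\end{lemma}
\begin{proof}
For $j\geq1$, the coefficient of $z^{k-j}$ in the equation expresses $m_j$ (type A) or $jm_j$ (type B) in terms of the data, $m_0,\ldots,m_{j-1}$ and, if $j\geq k$, $\dot m_{j-k}$. The other coefficients vanish identically. This proves existence and uniqueness.

Continue the data by $u_n=1$ for $n>k$. By (\ref{id}), the resulting series $f_1$ satisfies the equations for $j=1,\ldots,k$. So $m_1,\ldots,m_k$ are its first coefficients, and in particular $m_1=u_1$.

If the measures exist, $\hat f$ has smooth positive continued fraction coefficients. By the preceding observation, the first $k$ of them are $u_1,\ldots,u_k$. They solve (\ref{flow}) by (\ref{id}). Conversely, a positive solution has $f_1=\hat f$ by (\ref{id}) and uniqueness.
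\end{proof}

\begin{lemma}\label{lem:apriori}
For admissible data, $t\in J$ and $j\geq1$, we have $m_j\leq(Cj)^j$ for type A and $m_j\leq C^j$ for type B. In particular, $\mu_t$ is unique and weakly continuous in $t$.
\end{lemma}
\begin{proof}
Let $\rho_j=m_j^{1/j}$. The ratios $m_{n+1}/m_n$ increase with $n$, starting from $u_1$. Therefore
\[
 m_lm_{n-l}\leq m_n , \qquad m_{j+k}\geq\rho_j^km_j , \qquad m_{j+i}\leq Cm_{j+k}/\rho_j \quad (0\leq i<k) .
\]
The $m_j$ satisfy (\ref{ric}) with $\omega=b_0$. With a constant $C\geq1$ independent of $j$, it follows that
\[
 \dot m_j\geq m_{j+k}(1-Cj/\rho_j)\quad\text{(type A)} , \qquad
 \dot m_j\geq j\,m_{j+k}(1-C/\rho_j)\quad\text{(type B)} .
\]
Put $\sigma=\rho_j/j$ for type A and $\sigma=\rho_j$ for type B. In both cases, $\sigma\geq2C$ implies $\dot\sigma\geq\sigma^{k+1}/2\geq\sigma^2/2$. Since $\sigma$ is finite on $J$, we obtain
\[
 \sigma(t)\leq\max\{2C,\ 2/(\max J-t)\} .
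\]
Applying this to a slightly larger interval proves the bounds. They imply that $\mu_t$ has an exponential moment. So it is determined by its moments, and continuity of the moments gives weak continuity.
\end{proof}

We shall use the following description of $\cS$. A meromorphic function $F$ on $\bbC_+$ that tends to $1$ along some ray in $\bbC_+$ belongs to $\cS$ if and only if
\begin{equation}
 \Im(F/z)\leq0 \quad\text{and}\quad \Im F\leq0 \qquad\text{on }\bbC_+ . \label{pick}
\end{equation}
Indeed, the first inequality excludes poles. By the Nevanlinna representation \cite{Don74} and the limit along the ray, it gives $F/z=\int(z-\xi)^{-1}\rmd\mu$ with a probability measure on the real line. By Stieltjes inversion, the second inequality then means $\xi\,\rmd\mu\geq0$.

\begin{lemma}\label{lem:cont}
Let $f:\bbC_+\times I\to\bbP^1$ be continuous and meromorphic in $z$. Suppose that, for every $t$, it has the asymptotic expansion $\hat f$ along some ray, and that $f(\cdot,t_0)$ is a non-rational element of $\cS$. Suppose further that, whenever $f(\cdot,t_1)\in\cS$,
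\begin{enumerate}
\item[(i)] its measure has finite moments, and $f(\cdot,t)\in\cS$ for $t$ near $t_1$;
\item[(ii)] if its measure is supported on at most $N$ points, the same holds for $t$ near $t_1$.
\end{enumerate}
Then the data are admissible, and the measure of $f(\cdot,t)$ is $\mu_t$.
\end{lemma}
\begin{proof}
The set of $t$ with $f(\cdot,t)\in\cS$ is open by (i) and closed by (\ref{pick}), so it is $I$. By the asymptotic expansion, the corresponding measures have the moments $m_j(t)$. The set of $t$ for which the support has at most $N$ points is open by (ii). It is also closed, being the zero set of $\det(m_{i+j})_{i,j=0}^N$. It does not contain $t_0$, so it is empty. Now Lemma~\ref{lem:formal} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
For type A, the difference $Q(f)-z^k(f-1)$ is a quadratic polynomial in $f$ with coefficients $O(|z|^{k-1})$. For given $z$, we call the direction of time in which $t\Re z^k$ decreases the \emph{stable} direction.

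\begin{lemma}\label{lem:ode}
Let $\delta>0$ and $|\Re z^k|\geq\delta|z|^k$. If $|z|$ is sufficiently large, the following holds on $J$.
\begin{enumerate}
\item[(i)] The disc $|f-1|\leq\frac12$ is invariant under (\ref{ricA}) in the stable direction.
\item[(ii)] Two solutions $f,g$ that stay in the disc $|f-1|\leq1$ between $t'$ and $t$ satisfy
\[
 |f-g|(t)=|f-g|(t')\,\exp\big((t-t')\Re z^k+O(|z|^{k-1})\big) .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On the boundary of the smaller disc, $\pa_t|f-1|^2=\frac12\Re z^k+O(|z|^{k-1})$. In the larger disc, $\pa_t(f-g)=(z^k+O(|z|^{k-1}))(f-g)$.
\end{proof}

By a \emph{good ray} we mean $z=re^{i\theta}$ with $0<\theta<\pi$ and $\cos k\theta\neq0$. We call a solution $f(z,t)$ of (\ref{ricA}) \emph{tame} if, for every good ray and every $J$, we have $|f-1|\leq1$ on $J$ for all large $r$.

\begin{lemma}\label{lem:tame}
Let $f$ solve (\ref{ricA}) with $f(\cdot,t_0)=F\in\cS$. Then $f$ is tame if and only if (\ref{match}) holds. A tame solution has the asymptotic expansion $\hat f$ on every good ray, uniformly on $J$.
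\end{lemma}
\begin{proof}
Let $(s-t_0)\cos k\theta>0$, and let $g$ be the solution with $g=1$ at time $s$. By Lemma~\ref{lem:ode}(i), $|g-1|\leq\frac12$ between $s$ and $t_0$. If $f$ is tame, Lemma~\ref{lem:ode}(ii) yields (\ref{match}).

Conversely, assume (\ref{match}) and let $t_0\in J$. Since $F\to1$ along the ray, Lemma~\ref{lem:ode}(i) controls $f$ in the stable direction from $t_0$. In the other direction we choose $s$ beyond $J$. As long as $t\in J$ and $|f-1|\leq1$, we have for large $r$
\[
 |f-g|(t)\leq\exp\big(-(s-t)r^k\cos k\theta+o(r^k)\big)<\tfrac12 .
\]
So $f$ cannot reach the circle $|f-1|=1$.

Finally, $h=f-\sum_{j\leq N}m_jz^{-j}$ is bounded and satisfies
\[
 \dot h=(z^k+O(r^{k-1}))\,h+O(r^{k-N-1}) .
\]
Integration in the stable direction, from a point outside $J$, gives $h=O(r^{-N-1})$ on $J$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $f$ be tame and $f(\cdot,t_1)\in\cS$, with measure $\mu$. Then $\int e^{\gamma\xi^k}\rmd\mu<\infty$ for $0<\gamma<t_+-t_1$.
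\end{lemma}
\begin{proof}
Choose $s\in I$ and $0<\theta<\pi/(4k)$ with $(s-t_1)\cos k\theta>\gamma$. Let $g(z)$ be the value at $t_1$ of the solution that equals $1$ at $s$. By Lemma~\ref{lem:ode}, $g$ is holomorphic and bounded for $|\arg z|\leq\theta$, $|z|\geq R$, if $R$ is large. By the same lemma and complex conjugation, $e^{\gamma r^k}|f(z,t_1)-g(z)|$ is integrable on the rays $\arg z=\pm\theta$, $r\geq R$.

Let $\Gamma$ be the boundary of $\{|z|<R\}\cup\{|\arg z|<\theta\}$, and let $h_\epsilon(z)=\exp(\gamma z^k-\epsilon z^{2k})$ with $0<\epsilon\leq1$. By Cauchy's formula,
\[
 \int h_\epsilon\,\rmd\mu=\frac1{2\pi i}\int_\Gamma h_\epsilon(z)f(z,t_1)\frac{\rmd z}z .
\]
On the two rays we write $f=(f-g)+g$. The integral containing $g$ can be moved to the arc $|z|=R$, $|\arg z|\leq\theta$. All resulting integrals are bounded independently of $\epsilon$, and the claim follows by monotone convergence.
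\end{proof}

The next lemma is the main step in the proof of sufficiency.

\begin{lemma}\label{lem:open}
A tame solution has properties (i) and (ii) of Lemma~\ref{lem:cont}.
\end{lemma}
\begin{proof}
Let $f(\cdot,t_1)\in\cS$, with measure $\mu$. Its moments are finite by Lemma~\ref{lem:exp}. Let $\Pi(z,t)$ be the polynomial part of $u_0Y_0\hat f$. We write $f=v/q$, where
\[
 \dot v=(B-\Pi)v-zY_1q , \qquad \dot q=u_0Y_0v-\Pi q , \qquad q|_{t=t_1}=1 .
\]
On a good ray, $\dot q/q=u_0Y_0f-\Pi=O(1/r)$ by Lemma~\ref{lem:tame}. So $q\to1$ and $v\to1$ there.

We treat two cases together:
\[
 p=v/z ,\quad \rmd\nu=\rmd\mu , \qquad\text{or}\qquad p=v-q ,\quad \rmd\nu=\xi\,\rmd\mu .
\]
In both cases, $p\to0$ on good rays and $p|_{t=t_1}=\int e_z\,\rmd\nu$, where $e_z(\xi)=(z-\xi)^{-1}$. The vector $(p,q)$ solves a linear system whose coefficients are real polynomials in $z$ of degree at most $k$. Let $T(z)$ be its transfer matrix from $t_1$ to $t$. It is entire, it is real with positive determinant for real $z$, and
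\begin{equation}
 \|T(z)^{\pm1}\|\leq\exp\big(C|t-t_1|(1+|z|^k)\big) . \label{Tbound}
\end{equation}
Cauchy's estimate gives a bound of the same kind, up to a constant factor, for $\pa_zT$. By Lemma~\ref{lem:exp}, all integrals below therefore converge if $|t-t_1|$ is small.

Since $p=T_{11}(z)\int e_z\,\rmd\nu+T_{12}(z)$, and similarly for $q$, we have
\begin{align*}
 p-\int T_{11}e_z\,\rmd\nu&=T_{12}(z)+\int\frac{T_{11}(z)-T_{11}(\xi)}{z-\xi}\,\rmd\nu(\xi) ,\\
 q-1-\int T_{21}e_z\,\rmd\nu&=T_{22}(z)-1+\int\frac{T_{21}(z)-T_{21}(\xi)}{z-\xi}\,\rmd\nu(\xi) .
\end{align*}
The right hand sides are entire functions of order at most $k$. They tend to zero on all good rays and their conjugates, and these directions are dense. By the theorems of Phragm\'en--Lindel\"of and Liouville, they vanish. Thus
\begin{equation}
 p=\int T_{11}e_z\,\rmd\nu , \qquad q=1+\int T_{21}e_z\,\rmd\nu . \label{pq}
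\end{equation}
Inserting the resulting expressions for $T_{12}$ and $T_{22}$ into $\det T$, we find
\begin{equation}
 \det T(\xi)=T_{11}(\xi)+\int\kappa(\xi,\eta)\,\rmd\nu(\eta) , \qquad
 \kappa(\xi,\eta)=\frac{T_{11}(\xi)T_{21}(\eta)-T_{21}(\xi)T_{11}(\eta)}{\xi-\eta} . \label{det}
\end{equation}
The kernel $\kappa$ is real and symmetric. We now use
\begin{gather*}
 \Im e_z=-|e_z|^2\Im z , \qquad
 \Im\big(e_z(\xi)\overline{e_z(\eta)}\big)=(\eta-\xi)\,|e_z(\xi)e_z(\eta)|^2\Im z ,\\
 e_z(\xi)-e_z(\eta)=(\xi-\eta)\,e_z(\xi)e_z(\eta) .
\end{gather*}
From (\ref{pq}), symmetrization in $\xi,\eta$, and then (\ref{det}), we obtain
\begin{align}
 -\frac{\Im(p\bar q)}{\Im z}
 &=\int T_{11}|e_z|^2\,\rmd\nu+\frac12\iint\kappa(\xi,\eta)\,|e_z(\xi)-e_z(\eta)|^2\,\rmd\nu(\xi)\rmd\nu(\eta) \nonumber\\
 &=\int\det T\,|e_z|^2\,\rmd\nu-\iint\kappa(\xi,\eta)\,e_z(\xi)\overline{e_z(\eta)}\,\rmd\nu(\xi)\rmd\nu(\eta) . \label{form}
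\end{align}
As $t\to t_1$, we have $\kappa\to0$ pointwise, and $|\kappa|\leq C\exp(C|t-t_1|(\xi^k+\eta^k))$. By (\ref{Tbound}), Lemma~\ref{lem:exp} and dominated convergence,
\[
 \iint\frac{\kappa(\xi,\eta)^2}{\det T(\xi)\det T(\eta)}\,\rmd\nu(\xi)\rmd\nu(\eta)\leq\frac14
\]
for $t$ near $t_1$. By the Cauchy--Schwarz inequality, (\ref{form}) is then at least $\frac12\int\det T\,|e_z|^2\rmd\nu\geq0$, for all $z\in\bbC_+$ simultaneously. The two choices of $p$ give the two inequalities (\ref{pick}) for $f(\cdot,t)$. This proves (i).

If $\mu$ is supported on at most $N$ points, (\ref{pq}) with $\nu=\mu$ shows that $f/z=p/q$ is rational with at most $N$ poles. This proves (ii).
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:A}.}
Let $F$ be as in the theorem, and let $f$ solve (\ref{ricA}) with $f(\cdot,t_0)=F$. By Lemmas~\ref{lem:tame}, \ref{lem:open} and \ref{lem:cont}, the data are admissible and the measure of $F$ is $\mu_{t_0}$. It is unique by Lemma~\ref{lem:apriori}.

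Conversely, let the data be admissible, and let $f(\cdot,t)\in\cS$ have the measure $\mu_t$. We have to show that this function, and not only its formal expansion, solves (\ref{ricA}). By Lemma~\ref{lem:apriori}, it is continuous in $t$. In the sector $|\arg(-z)|\leq3\pi/4$, $|z|\geq1$, it satisfies
\[
 \Big|f-\sum_{j<N}m_jz^{-j}\Big|\leq\sqrt2\,m_N|z|^{-N}\leq C^{N+1}N!\,|z|^{-N} , \qquad N=0,1,\ldots ,
\]
uniformly on $J$. Estimates of this Gevrey form are preserved under sums, products and integration over $t$. Since $\hat f$ solves (\ref{ricA}), the function
\[
 z^{-k}\Big(f(z,t)-f(z,t_0)-\int_{t_0}^tQ(f)\,\rmd\tau\Big)
\]
is bounded in the sector by $C^{N+1}N!\,|z|^{-N}$ for every $N$. By Watson's uniqueness theorem \cite{Balser00}, a holomorphic function with such bounds in a sector of opening greater than $\pi$ vanishes. By analytic continuation, $f$ solves (\ref{ricA}) for all $z\notin[0,\infty)$. It is tame because $|f-1|\leq u_1/\Im z$ on $\bbC_+$. Lemma~\ref{lem:tame} now gives (\ref{match}) for $F=f(\cdot,t_0)$. \qed

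\subsection{Proof of Theorem~\ref{thm:B}}
In the variable $x=1/z$, the equation $\cD f=Q(f)$ reads $x^{k-1}\pa_tf=\pa_xf+\tilde Q$. Its integrated form is
\begin{equation}
 x^{k-1}\big(f|_t-f|_{t_0}\big)=\int_{t_0}^t\big(\pa_xf+\tilde Q(x,\tau,f)\big)\,\rmd\tau . \label{intB}
\end{equation}
The characteristics are the curves $\dot z=z^{k+1}$, on which $s=t+x^k/k$ is constant. Along them, the equation becomes $\rmd f/\rmd t=Q(f)$, or the differential equation in (\ref{ricB}) if $x$ is used as the parameter. Transport along a characteristic is thus a M\"obius transformation.

\medskip\noindent\emph{Necessity.}
Let the data be admissible and $f=\int(1-x\xi)^{-1}\rmd\mu_t(\xi)$. By Lemma~\ref{lem:apriori}, for each $J\ni t_0$ there is an $\epsilon>0$ such that $f$ is continuous in $t\in J$ and holomorphic in $x\notin[\epsilon,\infty)$. Its Taylor series is $\hat f$. So (\ref{intB}) holds near $x=0$, and by analytic continuation for all $x\notin[\epsilon,\infty)$.

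Let $x\neq0$ lie on the star. The characteristic through $(x,t_0)$ runs along the segment from $x$ to $0$, which it reaches at time $s$, and there $f=1$. If $x$ is not positive, this gives $f|_{t_0}=a(x)$. If $0<x<x_+$, the characteristic enters the disc of radius $\epsilon$ at some time $t_1<s$. We transport $f|_{t_1}$ back along the neighbouring characteristics. The result is a meromorphic function near $x$. It agrees with $f|_{t_0}$ off the real axis, and its value at $x$ is $a(x)$. So $F=f|_{t_0}$ has the required properties.

\medskip\noindent\emph{Sufficiency, construction of $f$.}
Let $F$ be as in the theorem. Let $\Omega$ be $\bbC\times I$ without the points where $x>0$ and $t+x^k/k\geq t_+$. The removed set is a union of characteristics.

Consider one of the $2k$ closed sectors $j\pi/k\leq\arg x\leq(j+1)\pi/k$. The map $x\mapsto x^k$ is a homeomorphism of this sector onto a closed half-plane. So each point $(x,t)$ with $x$ in the sector lies on a unique curve $x(\tau)^k=k(s-\tau)$, $\tau\in I$, that stays in the sector. If $s\in I$, this curve passes through $x=0$, from one bounding ray to the other. Along the curve, the coefficients of $Q$ are $O(1+|s-\tau|^{1/k-1})$. They are locally integrable in $\tau$, and depend continuously on $s$ as elements of $L^1(J)$. Hence the transport of $F$ from time $t_0$ defines a continuous $\bbP^1$-valued function $f$ on the part of $\Omega$ over the sector. It is meromorphic in $x$ in the interior of the sector.

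The hypothesis that $F(1/x)=a(x)$ on the star says that $f=1$ at $x=0$, for all $t\in I$. Starting from a point on the common ray of two sectors, the two curves coincide until they reach $\tau=t_0$ or $x=0$. So the two definitions of $f$ agree there. Consequently $f$ is continuous on $\Omega$. By Morera's theorem, applied locally to $f$ or $1/f$, it is meromorphic in $x$.

In particular, for $t\in J$ the function $f$ is holomorphic and uniformly bounded in a fixed disc around $x=0$. There it satisfies (\ref{intB}), first off the rays and then by continuity. Comparing coefficients as in Lemma~\ref{lem:formal}, we see that its Taylor series is $\hat f$. It follows that
\[
 \Im(xf)=(1+O(|x|))\Im x , \qquad \Im f=(u_1+O(|x|))\Im x .
\]
We return to the variable $z$. There is an $R$ such that, for all $t\in J$, the function $f(\cdot,t)$ is holomorphic for $|z|\geq R$, and satisfies the inequalities (\ref{pick}) for $z\in\bbC_+$, $|z|\geq R$.

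\medskip\noindent\emph{Sufficiency, positivity.}
It remains to verify (i) and (ii) of Lemma~\ref{lem:cont}. Let $f(\cdot,t_1)\in\cS$. Its measure $\mu$ has compact support, since $f$ is holomorphic at $z=\infty$. Let $m=f/z$ or $m=f-1$. At time $t_1$ we have $m=\int(z-\xi)^{-1}\rmd\nu$, with $\rmd\nu=\rmd\mu$ or $\rmd\nu=\xi\,\rmd\mu$. Here $\nu\neq0$ because $u_1>0$. For $z\in\bbC_+$ with $|z|\leq2R$, the Cauchy--Schwarz inequality gives a constant $\delta>0$ with
\begin{equation}
 -\Im m=\Im z\int\frac{\rmd\nu(\xi)}{|z-\xi|^2}\geq\delta\,(1+|m|^2)\Im z \qquad\text{at } t=t_1 . \label{coerc}
\end{equation}
Along characteristics, both functions $m$ satisfy Riccati equations whose coefficients are real polynomials in $z$. For $m=f/z$ the equation is
\[
 \cD m=-Y_1+(B-z^k)m-zu_0Y_0m^2 .
\]
We write $m=p/q$, where $(p,q)$ solves the corresponding traceless linear system and $q=1$ at $t_1$.

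If $|t-t_1|$ is small, a characteristic with $|z|\leq R$ at time $t$ stays in $|z|\leq2R$ between $t_1$ and $t$. Along it, $\Im z$ and $|p|^2+|q|^2$ change by bounded factors. A real traceless system preserves $\Im(p\bar q)$, and the imaginary part of our coefficient matrix is $O(\Im z)$. Therefore
\[
 \Big|\frac{\rmd}{\rmd t}\Im(p\bar q)\Big|\leq C\,(|p|^2+|q|^2)\Im z .
\]
Together with (\ref{coerc}), this shows that $\Im(p\bar q)<0$ for $t$ in a neighbourhood of $t_1$ that does not depend on $z$. So (\ref{pick}) also holds for $|z|\leq R$, which proves (i).

If $\mu$ has $N$ points in its support, then $f(z,t_1)/z$ is rational of degree $N$. For $t$ near $t_1$, the same transport continues $f(z,t)/z$ meromorphically to the whole disc $|z|\leq R$. We obtain a continuous family of holomorphic maps $\bbP^1\to\bbP^1$, and their degree is constant. This proves (ii). Lemmas~\ref{lem:cont} and \ref{lem:apriori} complete the proof. \qed

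\paragraph{Proof of Corollary~\ref{cor:B}.}
Here $Y_n=n-1$ and $Q(f)=u_0f(f-1)-u_1f$. Along characteristics, $w=1-1/f$ thus obeys the linear equation $\dot w=(u_0+u_1)w-u_1$. The solution with $w(s)=0$ has $w(t_0)=\int_{t_0}^su_1e^{-\chi}\,\rmd t$. \qed

\section{Conclusions and final remarks}
\label{sec:concl}
The Riccati systems of all flows of the extended Volterra lattice hierarchy follow from the single identity (\ref{id}). Their quadratic part is governed by the polynomial $Y_0$. Its $k$ coefficients account for the $k$ convolution sums anticipated in \cite{CHM18}. For each member of the hierarchy, positivity of all Hankel determinants at all times is equivalent to a condition on one Stieltjes function at one instant. The boundary data enter this condition through a linear $2\times2$ system of ordinary differential equations.

Two limitations should be noted. Theorems~\ref{thm:A} and \ref{thm:B} decide whether the determinants are free of zeros whenever they are all positive at some instant. They say nothing about solutions with mixed signs on the right half lattice, some of which are regular \cite{AS19}. Furthermore, Theorem~\ref{thm:ric} covers all finite linear combinations of flows, whereas the regularity criteria are only proved for types A and B.

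It would be natural to look for similar criteria for the hungry Lotka--Volterra lattice of \cite{CY23}. There one expects the scalar Riccati equation to be replaced by a system, and the sign conditions (\ref{pick}) would need a substitute.

\appendix
\section{The amplitude of the Volterra lattice equation}
\label{app:amp}
We prove Corollary~\ref{cor:A}. All integrals over time are oriented, so that $s>t_0$ and $s<t_0$ are treated together.

We write $\cA=\sum_{n\geq0}\cA_n$, where $\cA_n$ has degree $n$ in $\psi$ and $\cA_0(t,s)=\varphi(s)$. Suppose that $|\varphi|,|\psi|\leq M$ on an interval of length $\ell$, and replace both functions by zero outside it. Induction in (\ref{Aeq}), using the recurrence of the Catalan numbers, gives
\[
 |\cA_n(t,\sigma)|\leq\frac1{n+1}\binom{2n}{n}M^{2n+1}\frac{(\ell\,|\sigma-t|)^n}{n!} .
\]
So the series converges, and $|\cA(t,\sigma)|\leq Ce^{C|\sigma-t|}$. The value $\cA(t,\sigma)$ only depends on $\varphi,\psi$ between $t$ and $\sigma$. For the original functions, $\cA$ is therefore well-defined and continuous on $I\times I$.

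For (\ref{V1}) we have $Y_n=1$. In terms of $G=e^{\chi}(f-1)$, equation (\ref{ricA}) becomes
\begin{equation}
 \dot G=zG-\varphi-\psi G^2 . \label{G}
\end{equation}
Fix $s\neq t_0$, and cut off $\varphi,\psi$ outside the interval between $t_0$ and $s$. If $(s-t_0)\Re z$ is large and positive, we can define
\[
 G(t)=\int_t^{\pm\infty}e^{-z(\sigma-t)}\cA(t,\sigma)\,\rmd\sigma ,
\]
where the sign is that of $s-t_0$. By (\ref{Aeq}) and the convolution theorem,
\[
 G(t)=\int_t^se^{-z(\tau-t)}\big(\varphi+\psi G^2\big)(\tau)\,\rmd\tau .
\]
Thus $G$ solves (\ref{G}) with $G(s)=0$. On the rays occurring in (\ref{match}), it follows that
\[
 a_s(z)=1+\int_{t_0}^se^{-z(\sigma-t_0)}\cA(t_0,\sigma)\,\rmd\sigma+O\big(|e^{-z(s-t_0)}|\big) .
\]

Let $F\in\cS$ have the measure $\mu$, and put $L(\sigma)=\int\xi e^{(\sigma-t_0)\xi}\rmd\mu(\xi)$. If $L$ is finite on $I$, then
\[
 F(z)=1+\int_{t_0}^se^{-z(\sigma-t_0)}L(\sigma)\,\rmd\sigma+e^{-z(s-t_0)}\int\frac{\xi\,e^{(s-t_0)\xi}}{z-\xi}\,\rmd\mu(\xi) .
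\]
Hence $\cA(t_0,\cdot)=L$ implies (\ref{match}).

Conversely, assume (\ref{match}). Then $L$ is finite on $I$ by Lemmas~\ref{lem:tame} and \ref{lem:exp}. The function
\[
 h(z)=\int_{t_0}^se^{z(s-\sigma)}\big(\cA(t_0,\sigma)-L(\sigma)\big)\,\rmd\sigma
\]
is entire, of exponential type, and bounded in the half-plane $(s-t_0)\Re z\leq0$. By (\ref{match}) and conjugation, $|h|\leq e^{o(r)}$ on every non-real ray in the opposite half-plane. We apply the Phragm\'en--Lindel\"of theorem there to $e^{-\epsilon(s-t_0)z}h(z)$ and let $\epsilon\to0$. This shows that $h$ is bounded, hence constant. It tends to zero on the imaginary axis, so $h=0$. Therefore $\cA(t_0,\cdot)=L$ between $t_0$ and $s$, and the corollary follows from Theorem~\ref{thm:A}. \qed

\end{document}
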